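\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\Q{{\mathbb Q}}
\def\A{{\mathbb A}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\m{{\mathfrak m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\done}{$\square$\par\vspace{.1in}}

\begin{document}

\title{Chow Rings and Singular Curves Via Local Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

How does one intersect cycles on a compactification of the space of
third order germs of smooth curves on a surface $S$? Russell \cite{R}
was led to this question by the problem of counting curves with a
singularity $x^2+y^n$. Her compactifications $Y$ are bundles of toric
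surfaces over the projectivized cotangent bundle $B$ of $S$. Her main
theorem \cite[Theorem 5.1]{R} presents the Chow ring of $Y$ over that
of $B$, and she applies it to find the numbers $N_n$ of such curves for
$n\le 8$. We give a short proof of the theorem, and then derive the
numbers by hand.

The difficulty is that the structure group of $Y$ is not a torus. It
moves the two coordinate axes in the interior of a fiber, so these do
not sweep out divisors on $Y$. The proof in \cite{R} therefore works on
one boundary divisor at a time. It identifies the divisor with a
projective bundle of ideals and computes Chern classes of quotients of
ideals. It then uses a classification of ``bounding rays,'' where this
method breaks down, and checks those rays on a table of auxiliary
spaces. Some cases in characteristic $2$ are left out.

Our approach is to choose local coordinates on $S$ up to scaling. The
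choices form a bundle of affine spaces over $B$, so making them does
not change any Chow group. Once they are made, the two axes are
divisors, and the relations just say that certain divisors do not meet.
All rays and all characteristics are treated alike. The whole argument
is Lemma~\ref{axes} and the proof of Theorem~\ref{main}.
Corollary~\ref{russell} rewrites the relations in Russell's form. Her
statement needs three small corrections, and Example~\ref{needed} shows
that each is necessary.

The same relations give a closed formula for the Chern numbers that
count curves (Proposition~\ref{push}). It replaces the case by case use
of Porteous's formula in \cite{R}. Our values of $N_3,\dots,N_6$ are
Russell's, but our $N_2$, $N_7$ and $N_8$ correct hers. All seven agree
with those of Basu and Mukherjee \cite{BM} and, in the plane, of Kerner
\cite{Ke}; see also Kazarian \cite{Ka}. Unlike the recursion in
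\cite{BM}, our computation needs no other singularity types and no
boundary multiplicities.

\vspace{.1in}

\noindent{\bf Acknowledgements:} The spaces, their fans, and the
expression of $N_n$ as a Chern number are due to Russell
\cite{R,R1,R2}. Passing from a solvable group to its maximal torus is a
standard device of equivariant intersection theory. When the structure
group is a torus, presentations like Theorem~\ref{main} are due to
Sankaran and Uma \cite{SU}, and singular fibers are treated in
\cite{CMN}. We do not quote those results, but our use of cells follows
the usual argument for toric varieties \cite[\S5.2]{F1}, as does
\cite{SU}. Proposition~\ref{push} is a form of the localization formula
of Atiyah--Bott and Berline--Vergne, which Ellingsrud and Str{\o}mme
applied to Hilbert schemes; see \cite{Be} for a recent use on loci like
ours. Reading fixed points off from leading terms is the Gr\"obner fan
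method of Mora--Robbiano and Bayer--Morrison.

\section{Preliminaries}

Let $S$ be a smooth projective surface over a field $K$, and let $c_1$
and $c_2$ be the Chern classes of its cotangent bundle. Let
$R=K[[x,y]]$, with maximal ideal $\m$. We take all automorphisms and
local coordinates modulo $\m^\nu$ for a fixed large $\nu$.

The projectivized cotangent bundle $B$ parametrizes the ideals on $S$
of the form $(x,y^2)$. Let $h_2$ be its hyperplane class. The line
bundles on $B$ with fibers $(x,y^2)/\m^2$ and $\m/(x,y^2)$ have first
Chern classes
$$\xi=-h_2 \qquad{\rm and}\qquad \eta=c_1+h_2.$$
Let $P$ be the space of points of $S$ together with local coordinates
$x,y$. It is a Zariski locally trivial principal bundle over $B$ for
the connected group $G$ of automorphisms of $R$ preserving $(x,y^2)$.
Let $T\subset G$ be the torus scaling $x$ and $y$. The linear part of
an element of $G$ is triangular, so $G/T$ is an affine space.

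As in \cite{R}, we treat two cases at once. The $G$ orbit of $(x,y^4)$
(respectively of the pair $(x,y^3)$, $(x^2,y)$) is the affine plane of
ideals
$$(x-\alpha y^2-\beta y^3,y^4)\qquad
\big({\rm respectively}\ \ (x-\alpha y^2,y^3),\ (x^2,y-\beta x)\big).$$
The bundle $P\times^G\A^2$ is Russell's space $U((x,y^4))$
(respectively $U((x,y^3),(x^2,y))$).

\vspace{.1in}

\noindent{\bf Definition:} An {\it equivariant compactification} of
this space is a bundle $\pi:Y=P\times^GF\to B$, where $F$ is a complete
normal surface containing $\A^2$ as an open subset, to which the action
of $G$ extends.

\vspace{.1in}

Scaling $x,y$ by $s,t$ multiplies $\alpha,\beta$ by $t^2/s,\,t^3/s$
(respectively $t^2/s,\,s/t$). These form a basis of the characters of
$T$, so $F$ is a toric surface. Let $F_0,\dots,F_{r+1}$ be its
invariant curves in cyclic order, with $F_0$ and $F_{r+1}$ the closures
of the axes $\alpha=0$ and $\beta=0$. Indices are read modulo $r+2$.
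Let $v_i=(n_i,m_i)$ be the orders of the poles of $\alpha$ and $\beta$
along $F_i$. These are the primitive vectors of the {\it standard fan}
of \cite{R2}, running clockwise from $v_0=(-1,0)$ to $v_{r+1}=(0,-1)$.
Put
$$v_j\wedge v_i=n_jm_i-m_jn_i,\qquad d_i=v_{i+1}\wedge v_i>0.$$
Since $G$ is connected, it preserves each of the boundary curves
$F_1,\dots,F_r$. They give the boundary divisors $D_1,\dots,D_r$ of
$Y$. Finally, put
$$\lambda=2\eta-\xi,\qquad \mu=3\eta-\xi\ \ ({\rm respectively}\
\xi-\eta),\qquad w_k=m_k\lambda-n_k\mu.$$
Thus $w_k$ is the class $a_kh_2+b_k(c_1+h_2)$ of \cite{R}, where
$(a_k,b_k)$ is $(m_k-n_k,2m_k-3n_k)$ (respectively
$(m_k+n_k,2m_k+n_k)$).

We will use the following textbook facts.

\begin{itemize}
\item[(a)] Each $F_i$ is a $\Q$-Cartier divisor isomorphic to $\P^1$.
The curves $F_i$ and $F_{i+1}$ meet in one fixed point $o_i$, with
multiplicity $1/d_i$. The $o_i$ are distinct and there are no other
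intersections. The surface $F$ is smooth exactly when all $d_i=1$
\cite{F1}.
\item[(b)] For $Z$ closed in $X$, the sequence of Chow groups
$A(Z)\to A(X)\to A(X-Z)\to0$ is exact \cite[Proposition 1.8]{F2}.
\item[(c)] Pullback along a Zariski locally trivial bundle of affine
spaces is an isomorphism of Chow groups \cite[Theorem 52.13]{EKM}.
\end{itemize}

Chow groups have integer coefficients if $F$ is smooth and rational
coefficients otherwise. In either case $A(B)$ and the $D_i$ act on
$A(Y)$ as commuting operators, and we identify a polynomial in them
with its value on $[Y]$. We will see that every class is of this form,
so no other theory of products on a singular $Y$ is needed.

\section{Vector Bundles on the Space of Coordinates}

Let $B'=P/T$ be the space of local coordinates up to scaling, and let
$$Y'=Y\times_BB'=P\times^TF.$$
The maps $B'\to B$ and $Y'\to Y$ are bundles with fiber $G/T$. By (c)
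we may identify $A(B')$ with $A(B)$ and $A(Y')$ with $A(Y)$. On $Y'$
the divisor $D_i=P\times^TF_i$ exists for every $i$, including $0$ and
$r+1$. Each $o_i$ gives a section $\Sigma_i=D_i\cap D_{i+1}$ of $Y'$
over $B'$, whose class is $d_iD_iD_{i+1}$ by (a).

\begin{lemma}\label{axes}
On $Y'$ we have the equalities of divisor classes
\begin{equation}\label{linear}
\lambda=-\sum_{i=0}^{r+1}n_iD_i,\qquad \mu=-\sum_{i=0}^{r+1}m_iD_i.
\end{equation}
\end{lemma}

\pf The coordinates $x$ and $y$ span line bundles $L_x$ and $L_y$ on
$B'$ with classes $\xi$ and $\eta$. At an interior point of $Y'$, the
linear map $x\mapsto\alpha y^2$ does not depend on the scaling of $x$
and $y$. Hence $\alpha$ is a rational section of
$L_x^{-1}\otimes L_y^2$, which has class $\lambda$. Its divisor is
$-\sum n_iD_i$ by the definition of the $n_i$. The same argument for
$x\mapsto\beta y^3$ (respectively $y\mapsto\beta x$) gives the second
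equality. \done

The next lemma is needed only for counting curves. Suppose that a
variety $X$ parametrizes a flat family of subschemes of $S$, each with
ideal containing $\m_p^\nu$, where the point $p$ is given by a morphism
$X\to S$. For a line bundle $L$ on $S$, let $V_L$ be the vector bundle
on $X$ whose fiber at a subscheme $Z$ is $H^0(L|_Z)$. We write $V$ when
$L$ is trivial.

\begin{lemma}[cf.\ {\cite[Lemma 4.1]{R}}]\label{twist}
We have $c(V_L)=c(V\otimes L)$ in $A(X)$.
\end{lemma}

\pf The module isomorphisms
$L/\m_p^\nu L\to L|_p\otimes{\mathcal O}_{S,p}/\m_p^\nu$ that are the
identity modulo $\m_p$ form a bundle of affine spaces over $X$. On it
$V_L$ and $V\otimes L$ become isomorphic. Now apply (c). \done

\section{The Chow Rings}

\begin{theorem}\label{main}
Let $Y$ be an equivariant compactification of $U((x,y^4))$
(respectively $U((x,y^3),(x^2,y))$), in any characteristic. Set
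$$D_0=\lambda+\sum_{i=1}^rn_iD_i,\qquad
D_{r+1}=\mu+\sum_{i=1}^rm_iD_i.$$
Then $A(Y)$ is generated over $A(B)$ by $D_1,\dots,D_r$. If $r\ge2$,
the relations are generated by
$$D_iD_j=0\qquad {\it for}\ \ i-j\not\equiv0,\pm1\pmod{r+2}.$$
If $r=1$, they are generated by $D_0D_1D_2=0$. As an $A(B)$-module,
$A(Y)$ is free with basis
\begin{equation}\label{basis}
1,\ D_1,\ \dots,\ D_r,\ D_rD_{r+1}.
\end{equation}
\end{theorem}

\pf Let $\mathcal A$ be the $A(B)$-algebra with this presentation. By
Lemma~\ref{axes}, $D_0$ and $D_{r+1}$ are the classes of the divisors
of the same names on $Y'$. Each relation is then a product of divisors
with empty intersection, so we have a map $\mathcal A\to A(Y')$. It is
enough to show that the elements (\ref{basis}) span $\mathcal A$ and
map to a basis of $A(Y')$.

{\it They span $\mathcal A$.} The equations (\ref{linear}) hold in
$A(B)[D_1,\dots,D_r]$ by definition, and they give
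\begin{equation}\label{w}
w_j=\sum_{i=0}^{r+1}(v_j\wedge v_i)D_i.
\end{equation}
Taking $j=k$ and $j=k+1$ and multiplying by $D_k$, we get in
$\mathcal A$
\begin{align}
w_kD_k&=d_{k-1}D_{k-1}D_k-d_kD_kD_{k+1},\label{wall}\\
w_{k+1}D_k&=d_kD_k^2+(v_{k+1}\wedge v_{k-1})D_{k-1}D_k.\label{square}
\end{align}
The ideal $A^{>0}(B)$ is nilpotent, so we may work modulo it, and then
the left sides vanish. Thus every quadratic monomial is a multiple of
any chosen $D_kD_{k+1}$. Since $D_1,\dots,D_r$ all annihilate
$D_{r+1}D_0$, every cubic monomial is zero.

{\it They span $A(Y')$.} In the filtration
$$Y'\supset D_1\cup\dots\cup D_r\supset D_2\cup\dots\cup D_r\supset
\dots\supset D_r\supset\Sigma_r\supset\emptyset,$$
the successive differences are bundles of affine spaces over $B'$, with
closures $Y',D_1,\dots,D_r,\Sigma_r$. Apply (b) and (c).

{\it They are independent in $A(Y')$.} Pair them with
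$$D_{r+1}D_0,\ D_0,\ \dots,\ D_{r-1},\ 1$$
by multiplying and pushing forward to $B'$. Each member of this list
annihilates the members of (\ref{basis}) in later positions. Its
product with the member in the same position is some $[\Sigma_i]/d_i$,
which pushes forward to the unit $1/d_i$. So the matrix of the pairing
is triangular and invertible. \done

\begin{corollary}[{\cite[Theorem 5.1]{R}}]\label{russell}
Let $r\ge2$ and let $s_k$ be the self-intersection number of $F_k$. The
following relations among $D_1,\dots,D_r$ hold in $A(Y)$, and they
generate all relations in $A(Y)\otimes\Q$:
\begin{align*}
D_k^2&=s_kd_{k-1}D_kD_{k-1}+D_kw_{k+1}/d_k &&(1<k\le r),\\
D_k^2&=s_kd_kD_kD_{k+1}-D_kw_{k-1}/d_{k-1} &&(1\le k<r),\\
D_iD_j&=0 &&(|i-j|\ge2).
\end{align*}
\end{corollary}

\pf Restricting (\ref{square}) to a fiber gives
$v_{k-1}\wedge v_{k+1}=s_kd_{k-1}d_k$. Substitute (\ref{w}) into the
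first two relations. Modulo the third, and up to nonzero scalars, they
become
\begin{align*}
D_k(m_{k+1}D_0-n_{k+1}D_{r+1})&=0&&(1<k\le r),\\
D_k(m_{k-1}D_0-n_{k-1}D_{r+1})&=0&&(1\le k<r).
\end{align*}
For $k=r$ and $k=1$ these say that $D_rD_0=0$ and $D_1D_{r+1}=0$. For
$1<k<r$ they say that $D_kD_0=D_kD_{r+1}=0$, provided that $v_{k-1}$
and $v_{k+1}$ are independent. These are exactly the remaining
relations of Theorem~\ref{main}.

For the independence, note that $G$ preserves each boundary curve and
contains an element taking $\alpha$ to $\alpha+1$. If $\alpha$ vanished
on a boundary curve then so would $\alpha+1$, which is absurd. The same
holds for $\beta$. Hence $v_1,\dots,v_r$ lie on distinct rays in the
closed first quadrant, and any two of them are independent. \done

\begin{example}\label{needed}
If $Y$ is smooth, these are exactly the relations in \cite{R}. The
corollary drops the hypothesis on the characteristic made there. It
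adds three things, none of which can be omitted.

First, $r\ge2$ is needed, since for $r=1$ the list is empty.

Second, the factors $d_k$ are needed if $Y$ is singular. Without them
the first relation would restrict on a fiber to $s_k=s_k/d_{k-1}$. The
normalized orbit closure of $(x,y^4)^2$ has boundary rays $(1,4)$ and
$(1,2)$ (see Table~\ref{limits}), and there $d_1=2$ and $s_2=-1/2$.

Third, the list need not generate over $\Z$ when $Y$ is smooth. Modulo
$A^{>0}(B)$, eliminating the squares leaves only the relations
$s_k(D_{k-1}D_k-D_kD_{k+1})=0$ for $1<k<r$. In degree two this gives
$\Z\oplus\bigoplus_{1<k<r}\Z/s_k$ instead of $\Z$. The smooth fan used
in \cite[\S6]{R}, with boundary rays $(0,1)$, $(1,4)$, $(1,3)$,
$(2,5)$, $(1,2)$, has $s_3=-3$. Theorem~\ref{main} gives the integral
presentation.
\end{example}

Now let $I$ be a monomial ideal of finite colength such that
$g\mapsto g(I)$ induces a morphism from $F$ to the Hilbert scheme. Then
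$Y$ parametrizes subschemes of $S$ and carries the bundle $V_L$. Let
$D=c_1(L)$. Regarding $u,\xi,\eta$ as independent variables, write
$$[ij]=u+i\xi+j\eta,\qquad \Pi_k=\prod_{x^iy^j\notin J_k}[ij],$$
where $J_k$ is the monomial ideal at the fixed point $o_k$.

\begin{proposition}\label{push}
The class $\pi_*c(V_L)\in A(B)$ is the value at $u=1+D$ of the
polynomial $\Phi(u,\xi,\eta)$ given by
$$\lambda\Phi=\sum_{k=0}^{r+1}n_k\,\frac{\Pi_k-\Pi_{k-1}}{w_k}.$$
\end{proposition}

\pf By Lemma~\ref{twist}, $c(V_L)$ is the value at $u=1+D$ of
$\gamma=\sum_j u^{e-j}c_j(V)$, where $e$ is the rank of $V$. On $Y'$
the bundle $V$ comes from the $T$-equivariant bundle on $F$ with fiber
$R/J$ at an ideal $J$. Hence $\pi_*\gamma$ is the image in $A(B')[u]$
of the equivariant push-forward $\Phi=\int\gamma\in\Z[u,\xi,\eta]$. By
definition \cite{EG}, the latter is computed by replacing $P\to B'$
with the standard principal $T$-bundle over $\P^M\times\P^M$ for large
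$M$.

The proofs of (\ref{linear}) and (\ref{wall}) apply to any principal
$T$-bundle, and $\gamma$ restricts to $\Pi_k$ on $\Sigma_k$. Therefore
$$\lambda\Phi=-\sum_kn_k\int D_k\gamma\qquad{\rm and}\qquad
w_k\int D_k\gamma=\Pi_{k-1}-\Pi_k.$$
These are identities of polynomials, so we may divide by $w_k$. \done

\section{Examples}

In this section $K$ is algebraically closed of characteristic $0$. For
$2\le n\le8$, put $\ell=\lceil n/2\rceil$ and
$$B_n=(x^2,xy^\ell,y^n)=(x,y^\ell)^2+\m^n.$$
This ideal has colength $n+\ell$ and is determined by $(x,y^\ell)$. We
choose a compactification $Y_n$, of dimension $\ell+1$, of the space of
ideals on $S$ of the form $(x,y^\ell)$, over which the family of ideals
$B_n$ extends. For $\ell=1$ take $S$, and for $\ell=2$ take $B$. For
$\ell=3$ take $P\times^G\P^1$, where $\P^1$ completes the line of
ideals $(x-\alpha y^2,y^3)$. For $\ell=4$ take $P\times^GF$, where $F$
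is the normalized closure of the orbit of the pair $(x,y^4),B_n$. Let
$$N_n=\int_{Y_n}c(V_L).$$
A standard argument shows that this Chern number counts curves.

\begin{lemma}\label{count}
Suppose that every subscheme of length at most $13$ imposes independent
conditions on $|L|$. Then a general linear series of dimension $n-1$ in
$|L|$ contains exactly $N_n$ curves with a singularity of type
$x^2+y^n$.
\end{lemma}

\pf The pairs consisting of a point of $Y_n$ and a curve containing its
subscheme form a projective bundle $\Gamma$ over $Y_n$, namely that of
the kernel of the surjection $H^0(L)\otimes\mathcal O\to V_L$. It has
dimension $\dim|L|-(n-1)$. The Segre class of the kernel is $c(V_L)$,
so $\Gamma$ has degree $N_n$ with respect to the hyperplane class of
$|L|$. Its image in $|L|$ contains every curve with the given
singularity.

By hypothesis, the ideal sheaf of each subscheme is globally generated
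after twisting by $L$. By Bertini's theorem, a general curve from
$\Gamma$ therefore has just one singular point. Its equation there is
$f=ax^2+bxy^\ell+cy^n$, where $a,b,c\in R$ have general constant terms.
Completing the square shows that the singularity is of type $x^2+y^n$.
Also $(f_x,f_y)+\m^\ell=(x,y^\ell)$, so the curve determines the point
of $Y_n$. Thus $\Gamma$ maps birationally onto the closure of the locus
of curves in question, and the lemma follows. \done

For $n\ge3$ let $\Phi_n$ be the polynomial giving the push-forward of
$c(V_L)$ to $B$. For $n=3,4$ the bundle $V$ splits on $B'$ into line
bundles spanned by monomials, so
$$\Phi_3=[00][10][01][11][02],\qquad \Phi_4=\Phi_3\,[03].$$
For $n\ge5$, the seven monomials $1,x,y,xy,y^2,y^3,xy^2$ will lie
outside the ideal at every fixed point. We list only the other
monomials outside these ideals, and write
$$\Phi_n=\Phi_4\,[12]\,q_n.$$
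Each limit ideal is found by exhibiting a monomial ideal inside it with
the right colength.

Let $n$ be $5$ or $6$. The divisor of $\alpha$ on $\P^1$ is $0-\infty$,
so the proof of Proposition~\ref{push} shows that $\lambda\Phi_n$ is
the product at $0$ minus the product at $\infty$. The ideal
$(x-\alpha y^2,y^3)$ contains $x^2$ and $xy$ and tends to $\m^2$. Its
square contains $x^3$, and adding $\m^5$ gives $x^2y$ as well. Hence
$B_6$ tends to $\m^4+(x^3)$ and $B_5$ tends to $\m^4+(x^3,x^2y)$. Thus
$$q_5=\frac{[04]-[20]}{\lambda}=2,\qquad
q_6=\frac{[04][05]-[20][21]}{\lambda}=2([12]+[13]).$$

Now let $n$ be $7$ or $8$. The ideals in the next lemma can also be
read from \cite[Table 2]{R}.

\begin{lemma}\label{fixed}
The ideal at the fixed point whose cone contains a general vector
$(a,b)$ is given by Table~\ref{limits}.
\end{lemma}

\begin{table}[ht]
{\small
\begin{tabular}{|l|c|l|l|}\hline
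$(a,b)$ between&$\rho$&$n=7$&$n=8$\\ \hline
$(0,-1),(-1,0)$&&$y^4,y^5,y^6,xy^3$&$y^4,y^5,y^6,y^7,xy^3$\\ \hline
$(-1,0),(0,1)$&$3$ to $2$&$y^4,y^5,xy^3,x^2$&
 $y^4,y^5,xy^3,x^2,x^2y$\\ \hline
$(0,1),(1,4)$&$2$ to $5/3$&$y^4,xy^3,x^2,x^2y$&
 $y^4,y^5,xy^3,x^2,x^2y$\\ \hline
$(1,4),(1,3)$&$5/3$ to $3/2$&$y^4,xy^3,x^2,x^2y$&
 $y^4,xy^3,x^2,x^2y,x^3$\\ \hline
$(1,3),(1,2)$&$3/2$ to $1$&$y^4,x^2,x^2y,x^3$&
 $y^4,xy^3,x^2,x^2y,x^3$\\ \hline
$(1,2),(0,-1)$&&$xy^3,x^2,x^2y,x^3$&$xy^3,x^2,x^2y,x^3,x^3y$\\ \hline
\end{tabular}}
\vspace{.1in}
\caption{The other monomials outside the limit ideals}\label{limits}
\end{table}

\pf The fixed point is the limit of $(\alpha,\beta)=(t^a,t^b)$ as
$t\to\infty$. This path is obtained from $(1,1)$ by scaling $x$ by
$t^{2b-3a}$ and $y$ by $t^{b-a}$. Give $x$ and $y$ the weights $2b-3a$
and $b-a$, and let $\rho$ be their ratio. The limit contains the term
of highest weight of each polynomial in $J^2$ (for $n=8$) or
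$J^2+\m^7$ (for $n=7$), where $J=(x-y^2-y^3,y^4)$. A polynomial $f$
lies in this ideal exactly when the substitution $x=y^2+y^3$ makes $f$
divisible by $y^n$ and $f_x$ divisible by $y^4$. Note that $J$ contains
$$x^2,\qquad x-y^2-xy,\qquad x-y^2-y^3.$$

In the first row the limit is $B_n$ itself. In the last row the first
two of these elements have leading terms $x^2$ and $y^2$. So the limit
is $(x^2,y^2)^2$ for $n=8$, and for $n=7$ we add $x^3y\in J^2+\m^7$.

In the other rows the weights are positive and $1<\rho<3$. The three
leading terms are $x^2$, $xy$ and $y^3$, so the limit contains
$(x^2,xy,y^3)^2$. This has colength $13$ and leaves out
$y^4,y^5,xy^3,x^2,x^2y,x^3$. For $n=8$ we need one more monomial. By
the substitution test, $J^2$ contains
$$g=x^3-y^5+4xy^3-3x^2y+(x-y^2)^2.$$
Its leading term is $x^3$ for $\rho>5/3$ and $y^5$ for $\rho<5/3$. For
$n=7$ we need two more, and the ideal also contains
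$$g'=y(x-y^2)^2\qquad{\rm and}\qquad
g+g'=x^3+2xy^3-2x^2y+(x-y^2)^2.$$
The leading term of the first is $x^2y$ for $\rho>2$ and $y^5$ for
$\rho<2$. That of the second is $x^3$ for $\rho>3/2$ and $xy^3$ for
$\rho<3/2$. \done

A ray contributes to Proposition~\ref{push} only if $n_k\ne0$ and the
ideal changes across it. For $n=7$ these rays are $(-1,0)$, $(1,3)$,
$(1,2)$, with $w_k=3\eta-\xi$, $3\eta-2\xi$, $\eta-\xi$. For $n=8$ the
middle one is replaced by $(1,4)$, with $w_k=5\eta-3\xi$. In this
order, the contributions are
\begin{align*}
\lambda q_7&=2[04][05][13]-[20][21][04]-[20][21][30],\\
\lambda q_8&=[13]\big(2([13]+[14])[04][05]-[20][21][04]
 -3[20][21][30]\big).
\end{align*}
Since $[04]+[30]=2[13]-\lambda$ and
$[04]+3[30]=2([13]+[14])-5\lambda$, we obtain
\begin{align*}
q_7&=2[13]\,q_6+[20][21],\\
q_8&=[13]\big(2([13]+[14])\,q_6+5[20][21]\big).
\end{align*}

It remains to push forward along $\sigma:B\to S$. We have
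$\xi=c_1-\eta$ and $\eta^2=c_1\eta-c_2$, so $\sigma_*$ takes
$1,\eta,\eta^2,\eta^3$ to $0,1,c_1,c_1^2-c_2$. Each $\Phi_n$ is
homogeneous of degree $n+2$, so we may set $u=1$ and restore it
afterwards. Then
\begin{align*}
[02][03][12]&=1+(c_1+6\eta)+(5c_1\eta+11\eta^2)+(6c_1\eta^2+6\eta^3),\\
q_6&=4+(4c_1+6\eta),\\
q_7&=9+(20c_1+25\eta)+(12c_1^2+22c_1\eta+26\eta^2),\\
q_8&=21+(73c_1+91\eta)+(88c_1^2+187c_1\eta+168\eta^2)\\
&\qquad+(106c_1^2\eta+138c_1\eta^2+140\eta^3).
\end{align*}
Write $\Phi_n=E\Psi_n$, where the factor
$$E=[00][10][01][11]=1+2c_1+(c_1^2+c_2)$$
is pulled back from $S$. Multiplying out, we find
\begin{align*}
\sigma_*\Psi_3&=2,\\
\sigma_*\Psi_4&=5+6c_1,\\
\sigma_*\Psi_5&=12+32c_1+24c_1^2-12c_2,\\
\sigma_*\Psi_6&=30+130c_1+208c_1^2-90c_2,\\
\sigma_*\Psi_7&=79+487c_1+1236c_1^2-485c_2,\\
\sigma_*\Psi_8&=217+1766c_1+6273c_1^2-2275c_2.
\end{align*}
If $e_0,e_1,e_2$ are the graded pieces of $E\,\sigma_*\Psi_n$, then
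$\sigma_*\Phi_n=e_0u^{n+1}+e_1u^n+e_2u^{n-1}$. Setting $u=1+D$ gives
$$N_n=\binom{n+1}{2}e_0D^2+ne_1D+e_2.$$
Finally, $N_2$ is the degree two part of $u(u^2+c_1u+c_2)$ on $S$. The
numbers are therefore
\begin{align*}
N_2&=3D^2+2Dc_1+c_2,\\
N_3&=12D^2+12Dc_1+2c_1^2+2c_2,\\
N_4&=50D^2+64Dc_1+17c_1^2+5c_2,\\
N_5&=180D^2+280Dc_1+100c_1^2,\\
N_6&=630D^2+1140Dc_1+498c_1^2-60c_2,\\
N_7&=2212D^2+4515Dc_1+2289c_1^2-406c_2,\\
N_8&=7812D^2+17600Dc_1+10022c_1^2-2058c_2.
\end{align*}
In \cite{R} the first of these is doubled, and the last two begin with
$2128D^2$ and $7272D^2$. The values above are those given in \cite{BM}
for the singularities $A_1,\dots,A_7$.

\begin{thebibliography}{EKM}

\bibitem[BM]{BM} S. Basu and R. Mukherjee, {\it Counting curves on a
general linear system with up to two singular points},
arXiv:1501.01557. See also {\it Enumeration of curves with one singular
point}, arXiv:1308.2902.

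\bibitem[Be]{Be} G. B\'erczi, {\it Tautological integrals on Hilbert
scheme of points II: Geometric subsets}, arXiv:2303.14812.

\bibitem[CMN]{CMN} F. Carocci, L. Monin and N. Nabijou, {\it Chow
theory of toric variety bundles}, Int. Math. Res. Not. (2026), no. 1,
rnaf369.

\bibitem[EG]{EG} D. Edidin and W. Graham, {\it Equivariant intersection
theory}, Invent. Math. 131 (1998), 595--634.

\bibitem[EKM]{EKM} R. Elman, N. Karpenko and A. Merkurjev, {\it The
Algebraic and Geometric Theory of Quadratic Forms}, Amer. Math. Soc.,
2008.

\bibitem[F1]{F1} W. Fulton, {\it Introduction to Toric Varieties},
Princeton University Press, 1993.

\bibitem[F2]{F2} W. Fulton, {\it Intersection Theory}, second edition,
Springer, 1998.

\bibitem[Ka]{Ka} M. Kazarian, {\it Multisingularities, cobordisms, and
enumerative geometry}, Russian Math. Surveys 58 (2003), 665--724.

\bibitem[Ke]{Ke} D. Kerner, {\it Enumeration of singular algebraic
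curves}, arXiv:math/0407358.

\bibitem[R]{R} H. Russell, {\it Counting singular plane curves via
Hilbert schemes}, arXiv:math/0011214. All references and corrections
are to the arXiv text.

\bibitem[R1]{R1} H. Russell, {\it Alignment correspondences},
arXiv:math/0011213.

\bibitem[R2]{R2} H. Russell, {\it Toric varieties in Hilbert schemes},
arXiv:math/0011217.

\bibitem[SU]{SU} P. Sankaran and V. Uma, {\it Cohomology of toric
bundles}, Comment. Math. Helv. 78 (2003), 540--554.

\end{thebibliography}

\end{document}
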